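\documentclass[prd,aps,nofootinbib,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Geodesic completeness of phantom universes with collisionless matter\\
in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holonomy corrections in loop quantum cosmology (LQC) bound the energy density
and the Hubble rates, and so remove the Rip singularities. This does not by
itself make a phantom universe non-singular, because after the turnaround
freely falling observers can still meet a curvature singularity in finite
proper time. We prove that any nonzero amount of collisionless matter excludes
such an end. In the effective Bianchi~I model with a collisionless gas and any
finite mixture of regular barotropic fluids, phantom or not, every solution in
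the sector that contains the classical limit is geodesically complete to the
future and to the past. No smallness of the anisotropy is assumed. For Big Rip,
Little Rip and Big Freeze fluids, all the scale factors stay between two
positive constants and the tidal forces on each free observer are bounded for
all time. The remaining fluids are treated by means of a new quantity that is
monotonic during expansion whenever the equation of state satisfies
$w\geq-5/2$. It also yields a no-hair theorem for Pseudo-Rip models, valid for
data in the Planck regime. The bounds for Rip fluids carry over to teleparallel
theories with a maximal density.
\end{abstract}

\maketitle

\section{Introduction}

Since the discovery of cosmic acceleration~\cite{SN}, dark energy has often
been modeled as a fluid with pressure $P=-\rho-f(\rho)$. When $f>0$ the fluid
is called phantom, and its density grows as the universe expands. In Einstein
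cosmology (EC) the outcome may be a Big Rip~\cite{ckw03}, one of the other
finite-time singularities listed in Ref.~\cite{not05}, a Little
Rip~\cite{fls11}, or the milder Pseudo-Rip~\cite{fls12}
(see~\cite{review} for a review).

In loop quantum cosmology (LQC)~\cite{as11} the density cannot exceed a
critical value $\rho_c$, and a phantom universe turns around instead of
ripping~\cite{sst06}. Bamba, de Haro and Odintsov~\cite{bho13} analyzed this
mechanism for a general $f$ in the flat
Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) model. They found that the Big
Rip, the Little Rip and the Big Freeze disappear, that singularities of
Types~II and~IV may remain, and that the Pseudo-Rip is possible. They extended
the discussion to teleparallel $F(T)$ gravity.

The most general non-singularity results that we know of in this setting are
those of Singh for the FLRW model~\cite{s09} and for the Bianchi~I model
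without anisotropic stress~\cite{s12}, and those of Saini and Singh for other
geometries and regularizations, with general matter~\cite{ss16,ss17,ss19}.
They show that geodesics do not break down, and strong singularities do not
form, \emph{in any finite interval of cosmic time}. Geodesic completeness is a
stronger property, since a geodesic can reach $t=\infty$ with finite affine
parameter. Fern\'andez-Jambrina~\cite{fj07} found directional singularities of
this kind in the past of phantom models in EC. Necessary conditions for the
completeness of Bianchi~I metrics were obtained recently in
Refs.~\cite{ghs26,zz26}, but they do not decide whether the solutions of a
given theory are complete.

Here we address this question for infinite time. We first observe that LQC with
phantom perfect fluids alone can be incomplete, for instance in the FLRW model
with constant $w\in(-5/3,-1)$. We then add a collisionless gas, such as photons
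or neutrinos after decoupling. Our main result is that \emph{with any nonzero
amount of such a gas, and any finite mixture of regular barotropic fluids,
every Bianchi~I solution in the classical sector of LQC is geodesically
complete}. The terms are defined in Secs.~II and~III. The precise statement is
Result~\ref{res:main}, which also covers dark energy that crosses $w=-1$.

Two ideas are used. The first is that the blueshift responsible for
incompleteness also acts on the gas, whose density is bounded by $\rho_c$.
That collisionless particles confine the anisotropy goes back to
Misner~\cite{m68}. This idea suffices when the volume is bounded. For
unbounded volume we need a counterpart of the monotonicity argument of
Wald~\cite{w83}, which was applied to collisionless matter in EC by
Lee~\cite{l04}. The classical argument does not transfer directly, because in
LQC the expansion can stop and the shear enters the Friedmann equation
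nonlinearly. The main technical step is the inequality~(\ref{key}), which
replaces it at all densities and all anisotropies. Isotropization in LQC has
been studied numerically in Ref.~\cite{gs13}, and for a modified Hamiltonian in
Refs.~\cite{gan25,ms26}.

Section~II introduces the matter and a criterion for completeness, and recalls
the situation in EC. Section~III puts the equations of LQC in a convenient
form. Section~IV treats the future singularities and proves the main result.
Pseudo-Rip models are the subject of Sec.~V and teleparallel theories that of
Sec.~VI. We conclude in Sec.~VII. We set $8\pi G=c=1$, and $C$ denotes
positive constants that may depend on the solution or the geodesic, but not on
time.

\section{Einstein cosmology}

We consider the metric
\begin{equation}\label{metric}
ds^2=-dt^2+\sum_{k=1}^3a_k^2(t)\,(dx^k)^2
\end{equation}
with spatial sections $\R^3$, and write $V=a_1a_2a_3$, $H_k=\dot a_k/a_k$ and
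$\theta=\dot V/V$. The flat FLRW metric is the case $a_1=a_2=a_3$.

The matter has two parts. The first collects all the comoving perfect fluids,
and we call it the dark component. Its density is a function $\rho_d(V)\geq0$,
of class $C^2$ on $(0,\infty)$ unless stated otherwise, and the conservation
equation gives its pressure:
\begin{equation}\label{dark}
P_d=-\rho_d-f,\qquad f=V\frac{d\rho_d}{dV},\qquad w=\frac{P_d}{\rho_d}.
\end{equation}
A barotropic fluid will be called \emph{regular} if its function $f(\rho)$ is
$C^1$ on $(0,\infty)$ and $f(\rho)/\rho$ is bounded as $\rho\to0$. Its density
is then a positive monotonic function of $V$, which may blow up at a finite
volume.

The second part is a collisionless gas of particles of mass $m\geq0$. The
covariant momenta $q_k$ are conserved along geodesics, so the homogeneous
solutions of the Vlasov equation are time-independent distributions
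$n(q)\geq0$~\cite{r96}. We take $n$ even in each $q_k$, which makes the stress
tensor diagonal, and assume $0<\int n\,(1+|q|)\,d^3q<\infty$. With
$e=(m^2+\sum_kq_k^2/a_k^2)^{1/2}$, the energy per comoving cell, the density
and the pressures of the gas are
\begin{equation}\label{gas}
E=\int n\,e\,d^3q,\qquad \rho_g=\frac EV,\qquad
\Pi_k=-\frac1V\frac{\partial E}{\partial\ln a_k}
=\frac1V\int n\,\frac{q_k^2}{a_k^2e}\,d^3q .
\end{equation}
The function $E$ is smooth, because every derivative of $e$ with respect to the
$\ln a_k$ is bounded by a multiple of $e$. In terms of the constants
$N_k=\int n\,|q_k|\,d^3q>0$, one has
\begin{equation}\label{gasprop}
\Pi_k\geq0,\qquad \sum_k\Pi_k\leq\rho_g,\qquad E\geq\frac{N_k}{a_k},\qquad
V\sum_k\Pi_k\leq\sum_k\frac{N_k}{a_k}.
\end{equation}
These properties are preserved when several species are added. The total
density and pressures are $\rho=\rho_d+\rho_g>0$ and $P_k=P_d+\Pi_k$.

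A geodesic with affine parameter $s$ obeys
\begin{equation}\label{geo}
\left(\frac{dt}{ds}\right)^2=\kappa+\sum_k\frac{q_k^2}{a_k^2},\qquad
\frac{dx^k}{ds}=\frac{q_k}{a_k^2},
\end{equation}
with $\kappa=1,0,-1$ in the timelike, null and spacelike cases. The third
relation in~(\ref{gasprop}) gives $|dt/ds|\leq C(1+E)$. Suppose that the metric
is defined for all $t\in\R$ and that $\int dt/(1+E)$ diverges at both ends.
Then $t$ stays bounded on bounded intervals of $s$. So do the tangent vector
and the coordinates $x^k$, and the geodesic can be continued indefinitely.

If moreover $|H_k|\leq h$ for some constant $h$, then
$|\dot E|=V|\sum_k\Pi_kH_k|\leq hE$. A bound on $E$ at one instant therefore
gives a bound on an interval of unit length around it, and we arrive at the
following criterion.

\begin{remark}\label{rem:crit}
Let the metric be defined for all $t$, with bounded $H_k$. If $E$ is bounded
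along one sequence $t_n\to+\infty$ and along one sequence $t_n\to-\infty$, then
all geodesics are complete.
\end{remark}

In EC the gas does not prevent a Rip. With
$\sigma^2=\frac12\sum_k(H_k-\theta/3)^2$, the Friedmann equation reads
\begin{equation}\label{DEC}
D_{EC}\equiv\frac{\theta^2}{3}-\rho_d=\rho_g+\sigma^2 .
\end{equation}
In an expanding universe $\theta\geq\sqrt{3\rho_d}$, so each volume is reached
no later than in the FLRW model filled with the dark component alone. The
Raychaudhuri equation gives
\begin{equation}\label{wald}
\frac{dD_{EC}}{d\ln V}=-\rho_g-\frac13\sum_k\Pi_k-2\sigma^2\leq-D_{EC},
\end{equation}
so that $VD_{EC}$ cannot increase. For constant $\rho_d$ this is the estimate
behind Wald's theorem~\cite{w83}.

\section{Loop quantum cosmology (LQC)}

The phase space of the Bianchi~I model is described by the triads $p_k=V/a_k$
and the connection components $c_k$, with $\{c_i,p_j\}=\gamma\delta_{ij}$. Here
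$\gamma$ is the Barbero-Immirzi parameter. Let $\lambda^2$ be the area gap and
$b_k=\lambda c_kp_k/V$. The effective Hamiltonian is~\cite{cv07,aw09}
\begin{equation}\label{ham}
{\mathcal H}=-\frac{V}{\gamma^2\lambda^2}\,S+V\rho_d+E,\qquad
S=\sum_{i<j}\sin b_i\sin b_j .
\end{equation}
As in Refs.~\cite{bho13,s09,s12}, matter is minimally coupled and inverse triad
corrections are not included. We choose the unit of time so that
$\gamma\lambda=1$. The critical density $\rho_c=3/(\gamma\lambda)^2$ then equals
$3$, and the constraint ${\mathcal H}=0$ becomes
\begin{equation}\label{con}
\rho=S\leq3,\qquad\text{so that}\qquad E\leq V(3-\rho_d)\leq3V .
\end{equation}

The variables $\pi_k=Vb_k$ satisfy $\{\pi_i,\ln p_j\}=\delta_{ij}$. With
$S_k=\partial S/\partial b_k$, Hamilton's equations are
\begin{equation}\label{hameq}
\frac{\dot p_k}{p_k}=S_k,\qquad
\dot\pi_k=\frac V2\Big(\sum_jb_jS_j-S+2P_k-\sum_jP_j\Big).
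\end{equation}
They give $\theta=\frac12\sum_kS_k$ and $H_k=\theta-S_k$, that is,
\begin{equation}\label{Hk}
H_1=\tfrac12\left[\sin(b_1-b_2)+\sin(b_1-b_3)+\sin(b_2+b_3)\right]
\end{equation}
and its permutations. In particular $|H_k|\leq3/2$~\cite{s12}. Using the
constraint, we also get
\begin{gather}
\dot b_k=P_k-\frac12\Big(\rho+\sum_jP_j\Big)+\frac12\sum_j(b_j-b_k)S_j,
\label{bdot}\\
\frac{d}{dt}\left[V(b_i-b_j)\right]=V(\Pi_i-\Pi_j).\label{Kdot}
\end{gather}
The equations are invariant under the time reversal $(t,b_k)\to(-t,-b_k)$ and
under a common shift of the three $b_k$ by $\pi$.

If $b_i-b_j=\pm\pi$, then $S=-\sin^2b_i\leq0$, which is incompatible with
$\rho>0$. The region
\begin{equation}\label{sector}
|b_i-b_j|<\pi\qquad\text{for all }i,j
\end{equation}
is therefore invariant. Linsefors and Barrau~\cite{lb14} identified it as the
only one of the allowed regions that contains a classical limit. We call it the
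\emph{classical sector} and work in it from now on. It includes the whole
Planck regime of any universe that is classical at some time.

In this sector the three numbers $e^{ib_k}$ lie on an arc shorter than a half
circle. Hence we can write
\begin{equation}\label{rphi}
\sum_ke^{ib_k}=re^{i\varphi},\qquad u_k=b_k-\varphi,\qquad
\psi=b_1+b_2+b_3-\varphi,
\end{equation}
with $0<r\leq3$ and a smooth $\varphi$ lying between the smallest and the
largest $b_k$. Thus
\begin{equation}\label{uprop}
|u_k|<\pi,\qquad \sum_k\cos u_k=r,\qquad \sum_k\sin u_k=0,
\end{equation}
and the $u_k$ depend only on the differences $b_i-b_j$. Since
$\sum_{i<j}\cos(b_i-b_j)=(r^2-3)/2$ and
$\sum_{i<j}e^{i(b_i+b_j)}=re^{i\psi}$, the constraint and the expansion take
the form
\begin{equation}\label{ellipse}
\rho=S=\frac{r^2-3}{4}-\frac r2\cos\psi,\qquad \theta=\frac r2\sin\psi .
\end{equation}
For $r=3$ this is, up to the choice of the angle, the parameterization of the
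Friedmann ellipse used in Ref.~\cite{bho13}. Eliminating $\psi$ for general $r$
gives the modified Friedmann equation of Ref.~\cite{lb14}.

The first equation in~(\ref{ellipse}) implies
\begin{equation}\label{rhomax}
0<\rho\leq\tfrac14(r-1)(r+3),\qquad\text{and so}\qquad r>1 .
\end{equation}
It also excludes $\cos\psi=1$, which would give $\rho=\frac14(r-3)(r+1)\leq0$.
After a common shift of the $b_k$ we may assume $0<\psi<2\pi$ at all times.
Then $\theta$ vanishes if and only if $\psi=\pi$. Since
$2\min b_k\leq\psi\leq2\max b_k$, the $b_k$ are bounded. The $\ln a_k$ grow at
most linearly in $|t|$, so the solution stays in a compact set during any
bounded time interval. Consequently it exists for all $t\in\R$.

Finally, we need the evolution of $\psi$. Differentiating~(\ref{rphi}) gives
\begin{equation}
\frac{\partial r}{\partial b_k}=-\sin u_k,\qquad
\frac{\partial\psi}{\partial b_k}=\omega_k\equiv1-\frac{\cos u_k}{r},\qquad
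\sum_k\omega_k=2,
\end{equation}
and then~(\ref{ellipse}) gives
\begin{equation}\label{Sk}
S_k=\theta\,\omega_k-\tfrac12(r-\cos\psi)\sin u_k .
\end{equation}
Inserting~(\ref{bdot}) into $\dot\psi=\sum_k\omega_k\dot b_k$, with
$b_j-b_k=u_j-u_k$, we obtain
\[
\dot\psi=-\rho-\frac1r\sum_kP_k\cos u_k+\sum_ku_k(S_k-\theta\omega_k).
\]
By~(\ref{uprop}) the dark component contributes $-\rho_d-P_d=f$. Therefore
\begin{equation}\label{psidot}
\dot\psi=f-X,\qquad
X=\rho_g+\frac1r\sum_k\Pi_k\cos u_k+\frac{r-\cos\psi}{2}\sum_ku_k\sin u_k .
\end{equation}
This is the exact Raychaudhuri equation of the model, including anisotropic
stress.

\section{Future singularities in LQC}

Volumes at which $\rho_d>\rho_c$ are never reached, so the function $\rho_d(V)$
can be modified freely where it exceeds $\rho_c$. In this way, fluids whose
density blows up at a finite volume, as in the Big Freeze, are included in our
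assumptions.

\subsection{Rip singularities}

We say that the dark component is a \emph{Rip fluid} if $\rho_d(V_M)>\rho_c$
for some $V_M>V(0)$. Every fluid that causes a Big Rip, a Little Rip or a Big
Freeze in EC has this property. In LQC it forces $V(t)<V_M$ for all $t$. Two
examples without the gas show that this is not enough for completeness.

\begin{enumerate}
\item
Take the FLRW model with $f=\epsilon\rho$ and $\epsilon>0$. The solution of
$H^2=\frac\rho3(1-\rho/\rho_c)$ that turns around at $t=0$ is
\begin{equation}\label{ex1}
a(t)=a(0)\left(1+\tfrac34\rho_c\epsilon^2t^2\right)^{-1/(3\epsilon)} .
\end{equation}
At late times $a\sim t^{-\nu}$ with $\nu=2/(3\epsilon)$. If $-5/3<w<-1$, then
$\nu>1$ and $\int^\infty a\,dt$ converges. By~(\ref{geo}), every null geodesic
and every non-comoving timelike geodesic ends at a finite value $s_*$ of its
affine parameter. Along a null geodesic with tangent $k^\mu$,
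\begin{equation}
R_{\alpha\beta}k^\alpha k^\beta=-\frac{2|q|^2\dot H}{a^2}
\simeq-\frac{2\nu}{(\nu-1)^2(s_*-s)^2},
\end{equation}
although all scalar curvature invariants are bounded. This is the directional
singularity of Ref.~\cite{fj07}, which the turnaround has moved to the future.

The singularity cannot be removed. Ling~\cite{ling24} proved that a flat FLRW
space-time with sections $\R^3$ has no continuous extension through
$t=-\infty$ if $a\to0$ and $a(t)\int_t^1dt'/a\to\infty$ in that limit. The time
reverse of~(\ref{ex1}) meets both conditions. The argument of Ref.~\cite{s09}
that $a\to0$ implies a de Sitter regime does not apply here, because
$\ln\rho$ has no finite limit.

\item
In the FLRW model, adding dust or radiation would stop the contraction. Perfect
fluids are no remedy, however, once anisotropy is allowed. Take $E=0$, any Rip
fluid with $\rho_d>0$, and data with $b_1\geq b_2\geq b_3$ and $b_1>b_3$. Put
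$\delta=b_i-b_j$ and $\beta=(b_i+b_j)/2$, and let $l$ be the remaining index.
Then
\begin{align*}
H_i-H_j&=2\sin\tfrac\delta2\left(\cos\tfrac\delta2+\sin b_l\sin\beta\right),\\
\rho&=\cos^2\tfrac\delta2-\cos^2\beta+2\cos\tfrac\delta2\,\sin b_l\sin\beta,
\end{align*}
and eliminating $b_l$ gives
\begin{equation}\label{drift}
H_i-H_j=\tan\tfrac\delta2\left(\cos^2\tfrac\delta2+\cos^2\beta+\rho\right).
\end{equation}
By~(\ref{Kdot}) the ordering of the $b_k$ persists and $K=V(b_1-b_3)>0$ is
constant. Hence $K/\pi<V<V_M$, and $\rho\geq\rho_{\min}>0$ on this range.
Equation~(\ref{drift}) gives $H_2\geq H_3$ and
$H_1-H_3\geq\alpha\equiv\rho_{\min}K/(2V_M)$. It follows that
$a_3^3=V(a_3/a_1)(a_3/a_2)\leq Ce^{-\alpha t}$ for $t\geq0$, and every causal
geodesic with $q_3\neq0$ is future incomplete.
\end{enumerate}

We now restore the gas. Equations~(\ref{gasprop}) and~(\ref{con}) give
$N_k/a_k\leq E<\rho_cV_M$. Since also $a_1a_2a_3<V_M$, we find
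\begin{equation}\label{ripbound}
\frac{N_k}{\rho_cV_M}<a_k(t)<\frac{\rho_c^2V_M^3}{N_iN_j}
\qquad\text{for all }t,
\end{equation}
where $i,j,k$ are distinct. The space-time is complete by
Remark~\ref{rem:crit}.

The orbit lies in a compact set of the variables $(\ln a_k,b_k)$, so $H_k$ and
$\dot H_k$ are bounded. The curvature components in the comoving orthonormal
frame are, up to sign, $H_iH_j$ and $\dot H_k+H_k^2$, and they are bounded too.
An orthonormal frame whose time leg is tangent to a timelike geodesic differs
from the comoving frame by a Lorentz matrix with entries at most $dt/ds$ in
modulus. This factor is bounded by~(\ref{geo}) and~(\ref{ripbound}). We have
shown the following.

\begin{result}\label{res:rip}
With a Rip fluid and any nonzero amount of gas, the scale factors
obey~(\ref{ripbound}) and the space-time is geodesically complete. Along each
timelike geodesic, the curvature in a parallel propagated frame is bounded
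uniformly in time.
\end{result}

\begin{remark}
For completeness alone, neither the condition~(\ref{sector}) nor the sign of
$\rho_d$ matters in this case. It suffices that $V\rho_d$ be bounded below for
$V<V_M$. Then $E\leq V(3-\rho_d)$ is bounded, the $a_k$ are bounded above and
below, and~(\ref{bdot}) grows at most linearly in $b$, so the solution is
global. This covers the Little Rip example of Ref.~\cite{bho13} with constant
$f>0$, for which $\rho_d=f\ln(V/V_0)$.
\end{remark}

\subsection{A monotonic quantity}

If $\rho_d$ stays below $\rho_c$, the volume need not be bounded and the
estimate $E\leq3V$ is too weak. Guided by~(\ref{DEC}), we define
\begin{equation}\label{D}
D=\tfrac32(1-\cos\psi)-\rho_d=\rho_g+Q,\qquad
Q=\tfrac14(3-r)(3+r-2\cos\psi),
\end{equation}
where the second expression follows from~(\ref{ellipse}). At low curvature $Q$
reduces to $\sigma^2$ and $D$ to $D_{EC}$. In general
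\begin{equation}\label{Dprop}
Q\geq\tfrac12(3-r)\geq0,\qquad 0<\rho_g\leq D\leq3-\rho_d,
\end{equation}
and the last inequality is an equality exactly when $\theta=0$. From
$\dot\rho_d=\theta f$, $\frac32\sin\psi=3\theta/r$ and~(\ref{psidot}), we get
\begin{equation}\label{Ddot}
\dot D=-\theta\,Y,\qquad Y=\frac{3X-(3-r)f}{r}.
\end{equation}
The point of using the angle $\psi$ is that $\dot D$ is exactly proportional to
$\theta$, even at a bounce or a turnaround.

We claim that, everywhere in the classical sector,
\begin{equation}\label{key}
f\leq\tfrac32\rho\qquad\Longrightarrow\qquad Y>D\left(1-\frac D3\right).
\end{equation}
To prove it, set $\chi=(r-1)(r+3)/(4r)$, which satisfies $0<\chi\leq1$ for
$1<r\leq3$. There are four steps.

\begin{enumerate}
\item
Since $3/r\geq1$ and $\rho_d<\rho$, Eq.~(\ref{ellipse}) gives
\[
3-D=\tfrac32(1+\cos\psi)+\rho_d
<\frac3r\left[\frac r2(1+\cos\psi)+\rho\right]=3\chi .
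\]
As $D>0$, it is enough to prove $Y\geq\chi D=\chi\rho_g+\chi Q$.

\item
By~(\ref{uprop}), $\cos u_k\geq r-2$. Together with the first two relations
in~(\ref{gasprop}), this gives
\[
\frac3r\Big(\rho_g+\frac1r\sum_k\Pi_k\cos u_k\Big)
\geq\rho_g\min\left\{\frac3r,\frac{6(r-1)}{r^2}\right\}\geq\chi\rho_g .
\]
The last inequality holds because $3/r\geq1\geq\chi$ and $r(r+3)<24$.

\item
The numbers $y_k=1-\cos u_k$ are non-negative and have sum $3-r$. Since
$|u_k|<\pi$,
\[
\sum_ku_k\sin u_k\geq\sum_k\sin^2u_k=\sum_k(2y_k-y_k^2)
\geq2(3-r)-(3-r)^2=(3-r)(r-1).
\]

\item
Using steps 2 and 3, $r-\cos\psi>0$ and $f\leq\frac32\rho$, we obtain
$Y-\chi D\geq(3-r)J/r$, where
\[
J=\tfrac32(r-1)(r-\cos\psi)-\tfrac1{16}(r-1)(r+3)(3+r-2\cos\psi)-\tfrac32\rho .
\]
Substitute $\cos\psi=(r^2-3-4\rho)/(2r)$. At fixed $r$, $J$ becomes an affine
function of $\rho$. At the two ends of the interval~(\ref{rhomax}) its values
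are
\[
J\big|_{\rho=0}=\frac{3(r-1)(3r^2-4r+9)}{16r},\qquad
J\big|_{\rho=(r-1)(r+3)/4}=\frac{(r-1)^2(9-r)}{16}.
\]
Both are positive. Hence $J>0$, which proves~(\ref{key}).
\end{enumerate}

The hypothesis of~(\ref{key}) holds in particular when
$f\leq\frac32\rho_d$, that is, when $w\geq-5/2$. We draw two consequences.

First, define
\begin{equation}\label{L}
L=\frac{3-D}{VD},\qquad \Gamma(V)=\frac{\rho_d}{V(3-\rho_d)} .
\end{equation}
By~(\ref{Dprop}),
\begin{equation}\label{Lprop}
L\geq\Gamma(V)\geq0,\qquad L=\Gamma(V)\iff\theta=0,\qquad E\leq VD\leq\frac3L .
\end{equation}
Equation~(\ref{Ddot}) gives
\begin{equation}\label{Ldot}
\dot L=\frac{3\theta}{VD^2}\left[Y-D\left(1-\frac D3\right)\right].
\end{equation}
Thus \emph{$L$ increases while the universe expands, as long as
$f\leq\frac32\rho$.} This replaces the classical statement that $VD_{EC}$
cannot increase.

Second, consider an instant at which $\theta=0$, so that $\psi=\pi$ and
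$D=3-\rho_d$. If $f\leq\rho_d(1-\rho_d/3)$, then~(\ref{key}) applies and gives
$Y>\rho_d(1-\rho_d/3)\geq f$. Since $Y=f+3(X-f)/r$, this means $\dot\psi<0$,
and hence $\dot\theta=-r\dot\psi/2>0$. In other words,
\begin{equation}\label{bounce}
\theta=0\quad\text{and}\quad f\leq\rho_d\left(1-\frac{\rho_d}{\rho_c}\right)
\qquad\Longrightarrow\qquad\dot\theta>0 .
\end{equation}
The condition on $f$ is equivalent to $\Gamma'(V)\leq0$, because
\begin{equation}\label{Gprime}
\Gamma'(V)=\frac{3f-\rho_d(3-\rho_d)}{V^2(3-\rho_d)^2}.
\end{equation}

\subsection{Geodesic completeness}

We assume that the dark component satisfies at least one of the conditions
\begin{equation}\label{hyp}
\text{(i)}\ \ \liminf_{V\to\infty}V(\rho_c-\rho_d)<+\infty,\qquad\qquad
\text{(ii)}\ \ f\leq\tfrac32\rho_d\ \text{ for all large }V .
\end{equation}
For a finite mixture of regular barotropic fluids this is no restriction. If
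the density of one of them is unbounded as $V$ increases, (i) holds. Otherwise
all the densities have finite limits. Each non-phantom member contributes a
non-positive term to $f$. The density of each phantom member increases to a
positive zero of its own function $f(\rho)$, so its contribution tends to zero
while $\rho_d$ stays away from zero. In this case (ii) holds.

By time reversal it suffices to study $t\geq0$. If $V$ is bounded for $t\geq0$,
so is $E\leq3V$. Suppose then that $V$ is unbounded.

If (i) holds, there are volumes $V_n\to\infty$ at which $V(3-\rho_d)\leq C$.
The solution passes through them at times $t_n\to\infty$, and
$E(t_n)\leq C$ by~(\ref{con}).

If (i) fails, then (ii) holds and $V(3-\rho_d)\to\infty$. Choose $V_0>V(0)$ so
large that $\rho_d<3$ and $f\leq\frac32\rho_d$ for $V\geq V_0$. On
$[V_0,\infty)$ the function $\Gamma$ is continuous, non-negative and tends to
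zero, so it attains its maximum at some $V_1$. In particular
\begin{equation}\label{barrier}
\Gamma(V)\leq\Gamma(V_1)\quad\text{for }V\geq V_1,\qquad\Gamma'(V_1)\leq0 .
\end{equation}
Let $t_1>0$ be the first time at which $V=V_1$, so that $\theta(t_1)\geq0$. If
$\theta(t_1)$ were zero, (\ref{bounce}) and~(\ref{Gprime}) would give
$\dot\theta(t_1)>0$. Then $V>V_1$ shortly before $t_1$, contrary to the choice
of $t_1$. Hence $\theta(t_1)>0$, and $L(t_1)>\Gamma(V_1)$ by~(\ref{Lprop}).

Suppose that $\theta$ has a first zero $t_2>t_1$. On $[t_1,t_2]$ we have
$V\geq V_1$ and $L$ increases, so
\[
\Gamma(V(t_2))=L(t_2)\geq L(t_1)>\Gamma(V_1),
\]
which contradicts~(\ref{barrier}). The universe therefore expands forever after
$t_1$, and
\begin{equation}\label{final}
E(t)\leq V(t)D(t)\leq\frac{3}{L(t_1)}\qquad\text{for all }t\geq t_1 .
\end{equation}

In every case Remark~\ref{rem:crit} applies, and we have proved our main
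statement.

\begin{result}\label{res:main}
Let the matter consist of a nonzero collisionless gas and a dark component that
satisfies (i) or (ii) in~(\ref{hyp}). This includes every finite mixture of
regular barotropic fluids. Then every solution of the effective Bianchi~I
equations in the classical sector exists for all $t\in\R$, and all its
timelike, null and spacelike geodesics are complete.

If (i) fails, the scale factors are bounded away from zero for all $t$.
Moreover, as $t\to+\infty$, and likewise as $t\to-\infty$, either $V$ remains
bounded, or it eventually increases to infinity monotonically in $|t|$, with
$\rho_g+Q=O(1/V)$.
\end{result}

Condition (ii) does not require $\rho_d$ to be monotonic or to have a limit, so
any number of crossings of $w=-1$ is allowed. The common parameterization
$w=w_0+w_a(1-V^{1/3})$ is covered for all values of the parameters: (i) holds
for $w_a>0$, (ii) holds for $w_a<0$, and $w_a=0$ is a regular barotropic fluid.
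The examples of Sec.~IV\,A show that the gas cannot be omitted.

\begin{remark}
The relations (\ref{key}), (\ref{Ldot}) and~(\ref{bounce}) hold instant by
instant, and use only $\rho_d\geq0$ and $\dot\rho_d=\theta f$. They therefore
apply also to a canonical scalar field with a smooth non-negative potential,
for which $f=-\dot\phi^2\leq0$. Solutions are global because
$\dot\phi^2\leq6$, and $\theta$ has at most one zero by~(\ref{bounce}). At late
times either $V$ decreases and $E\leq3V$ is bounded, or $V$ increases and
$E\leq3/L$ is bounded. These space-times are complete as well.
\end{remark}

\subsection{Type II and Type IV singularities}

These singularities come from equations of state that are not regular, and they
persist in LQC~\cite{bho13,s09}. Let $\rho_d$ be $C^2$ only on an open interval
of volumes, with a finite limit $\rho_s$ at each endpoint $V_s\in(0,\infty)$.
By the argument of Sec.~III, a solution can end at a finite time $t_s$ only if
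$V$ tends to such an endpoint. The product of the three inequalities
$E\geq N_k/a_k$ gives $E^3\geq N_1N_2N_3/V$, so this requires
\begin{equation}
\rho_s\leq\rho_c-(N_1N_2N_3)^{1/3}\,V_s^{-4/3}.
\end{equation}
The gas thus narrows the condition $\rho_s\leq\rho_c$ of Ref.~\cite{bho13}.

When such a singularity is reached it is mild, as expected from
Refs.~\cite{s12,ss17}. The $a_k$ have positive limits at $t_s$ because the
$H_k$ are bounded. The differences $b_i-b_j$ converge by~(\ref{Kdot}), and
their limits satisfy~(\ref{sector}) because $\rho_g$ has a positive limit.
Hence $r$ and the $u_k$ converge, and so does $\cos\psi$ by~(\ref{ellipse}).
Since $\psi$ is continuous and confined to $(0,2\pi)$, it converges too.
Equation~(\ref{Sk}) then shows that the $H_k$ have limits. The metric is $C^1$
and non-degenerate up to $t_s$, and every causal geodesic arrives there with a
finite tangent vector.

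\section{Pseudo-Rip models}

In a Pseudo-Rip model the density $\rho_d$ tends to a finite value $\rho_f>0$
as $V\to\infty$. If $\rho_f>\rho_c$ we have a Rip fluid, and
Result~\ref{res:rip} applies. If $\rho_f=\rho_c$, completeness still follows
from Result~\ref{res:main}. We now take $\rho_f<\rho_c$ and assume
$f\to0$, which is automatic for regular barotropic fluids. Then (i) fails and
(ii) holds.

If $V$ is bounded for $t\geq0$, the estimates of Result~\ref{res:rip} hold for
$t\geq0$. Otherwise $\theta>0$ at late times and $D=O(1/V)\to0$.
By~(\ref{Dprop}) we have $r\to3$, so that $u_k\to0$, while~(\ref{D}) gives
$\cos\psi\to1-2\rho_f/3$. Equations~(\ref{ellipse}) and~(\ref{Sk}) now imply
\begin{equation}\label{Hf}
H_k\longrightarrow H_f\equiv
\sqrt{\frac{\rho_f}{3}\left(1-\frac{\rho_f}{\rho_c}\right)}\qquad(k=1,2,3).
\end{equation}
All the scale factors grow exponentially. By the last relation
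in~(\ref{gasprop}), the right-hand side of~(\ref{Kdot}) is integrable in time,
and $V(b_i-b_j)$ converges. Since~(\ref{Hk}) gives
$|H_i-H_j|\leq2|b_i-b_j|$, it follows that $H_i-H_j=O(1/V)$ and that the ratios
$a_i/a_j$ converge. Finally, (\ref{bdot}) gives $\dot b_k\to0$, and hence
$\dot H_k\to0$. The inertial force per unit mass and unit distance along the
$k$-th axis is $\ddot a_k/a_k=\dot H_k+H_k^2$, and it tends to $H_f^2$.

The bounded alternative is excluded for a natural class of fluids. Suppose that
\begin{equation}\label{mild}
-(1+w)\leq1-\frac{\rho_d}{\rho_c}\qquad\text{wherever }0<\rho_d<\rho_c .
\end{equation}
By~(\ref{bounce}), $\dot\theta>0$ at every zero of $\theta$, so there is at
most one zero. If $V$ were bounded for $t\geq0$, it would be eventually
monotonic and would converge, while the orbit would stay in a compact set. Its
limit set would contain a solution in the classical sector with constant $V$,
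which~(\ref{bounce}) forbids. The same reasoning applies for $t\leq0$. We
summarize these conclusions.

\begin{result}\label{res:nohair}
Let $\rho_d\to\rho_f\in(0,\rho_c)$ and $f\to0$ as $V\to\infty$, and let the gas
be nonzero. For $t\geq0$, every solution in the classical sector either has all
its scale factors bounded above and below, or approaches the de Sitter regime,
with
\[
H_k\to H_f,\qquad \frac{\ddot a_k}{a_k}\to H_f^2,\qquad
H_i-H_j=O(1/V),\qquad\rho_g=O(1/V).
\]
If~(\ref{mild}) holds, every solution has exactly one bounce, which joins a
contracting de Sitter regime to an expanding one.
\end{result}

Condition~(\ref{mild}) is satisfied by a positive cosmological constant
together with any non-phantom fluids. A phantom example is
\begin{equation}
f=\epsilon\rho_d\left(1-\frac{\rho_d}{\rho_f}\right),\qquad
\rho_d=\frac{\rho_f}{1+(V_0/V)^{\epsilon}},\qquad0<\epsilon\leq1 .
\end{equation}
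The limiting inertial force $H_f^2$ is the one found in Ref.~\cite{bho13} for
the FLRW model, and it is smaller than the value $\rho_f/3$ of EC.
Result~\ref{res:nohair} shows that, under~(\ref{mild}), it is reached from all
data in the classical sector, however anisotropic.

\section{Teleparallel cosmological theories}

For the metric~(\ref{metric}) and the diagonal tetrad, the torsion scalar is
$T=-2\sum_{i<j}H_iH_j$. It is quadratic in the velocities, so the Lagrangian
${\mathcal L}=VF(T)-V\rho_d-E$ leads to the constraint
\begin{equation}
\rho=G(T)\equiv F(T)-2TF'(T),
\end{equation}
which has the same form as in the FLRW case. It was pointed out in
Ref.~\cite{bho13} that isotropic LQC can be written in this way, and that Rip
singularities are absent whenever the curve $\rho=G(-6H^2)$ is bounded.

The solution~(\ref{ex1}) moves on such a curve, so a bounded curve does not
guarantee completeness. On the other hand, the derivation of~(\ref{ripbound})
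used only the matter equations and an upper bound on the density. Suppose that
$G\leq\rho_{\max}$, that $\rho_d(V_M)>\rho_{\max}$ for some $V_M>V(0)$, and that
the gas is present. Then~(\ref{ripbound}) holds, with $\rho_{\max}$ in place of
$\rho_c$, on the whole interval of existence. By~(\ref{geo}), a geodesic can be
incomplete only if the solution ends at a finite cosmic time. The same is true
in any theory with minimally coupled matter and a maximal density.

We do not claim global existence in these theories. Their anisotropic equations
differ from those of Sec.~III, and the inequality~(\ref{key}) is specific to
the Hamiltonian~(\ref{ham}).

\section{Conclusions}

Bounds on the density and the Hubble rates remove the Rip singularities of LQC,
but they leave open the possibility that geodesics end at infinite cosmic time.
For phantom perfect fluids this does happen. We have proved that it cannot
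happen when a collisionless gas is present. For every finite mixture of regular
barotropic fluids, and for a wide class of dark energy models that cross
$w=-1$, all Bianchi~I solutions in the classical sector are geodesically
complete.

For Rip fluids the scale factors and the tidal forces are bounded for all time.
For fluids that stay below the critical density, the quantity $L$ controls the
gas and the shear during expansion, including in the Planck regime. It also
shows that the Pseudo-Rip is the final state of every solution with unbounded
volume when $0<\rho_f<\rho_c$.

These statements concern the effective equations of a homogeneous model, with a
gas that remains collisionless at all densities. The bounds deteriorate as the
amount of gas tends to zero, as they must in view of the examples of
Sec.~IV\,A. We do not know whether the condition $w\geq-5/2$ can be removed for
non-barotropic dark energy that stays below $\rho_c$. The effects of spatial
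curvature, collisions and inhomogeneities also remain to be studied.

\begin{thebibliography}{99}

\bibitem{SN}
A.~G.~Riess {\it et al.}, Astron.\ J.\ {\bf 116}, 1009 (1998);
S.~Perlmutter {\it et al.}, Astrophys.\ J.\ {\bf 517}, 565 (1999).

\bibitem{ckw03}
R.~R.~Caldwell, M.~Kamionkowski and N.~N.~Weinberg,
Phys.\ Rev.\ Lett.\ {\bf 91}, 071301 (2003).

\bibitem{not05}
S.~Nojiri, S.~D.~Odintsov and S.~Tsujikawa,
Phys.\ Rev.\ D {\bf 71}, 063004 (2005).

\bibitem{fls11}
P.~H.~Frampton, K.~J.~Ludwick and R.~J.~Scherrer,
Phys.\ Rev.\ D {\bf 84}, 063003 (2011).

\bibitem{fls12}
P.~H.~Frampton, K.~J.~Ludwick and R.~J.~Scherrer,
Phys.\ Rev.\ D {\bf 85}, 083001 (2012).

\bibitem{review}
J.~de Haro, S.~Nojiri, S.~D.~Odintsov, V.~K.~Oikonomou and S.~Pan,
Phys.\ Rept.\ {\bf 1034}, 1 (2023).

\bibitem{as11}
A.~Ashtekar and P.~Singh, Class.\ Quant.\ Grav.\ {\bf 28}, 213001 (2011).

\bibitem{sst06}
M.~Sami, P.~Singh and S.~Tsujikawa, Phys.\ Rev.\ D {\bf 74}, 043514 (2006)
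[arXiv:gr-qc/0605113].

\bibitem{bho13}
K.~Bamba, J.~de Haro and S.~D.~Odintsov, JCAP {\bf 02}, 008 (2013)
[arXiv:1211.2968].

\bibitem{s09}
P.~Singh, Class.\ Quant.\ Grav.\ {\bf 26}, 125005 (2009) [arXiv:0901.2750].

\bibitem{s12}
P.~Singh, Phys.\ Rev.\ D {\bf 85}, 104011 (2012) [arXiv:1112.6391].

\bibitem{ss16}
S.~Saini and P.~Singh, ``Geodesic completeness and the lack of strong
singularities in effective loop quantum Kantowski-Sachs spacetime,''
arXiv:1606.04932.

\bibitem{ss17}
S.~Saini and P.~Singh, ``Resolution of strong singularities and geodesic
completeness in loop quantum Bianchi-II spacetimes,'' arXiv:1707.08556.

\bibitem{ss19}
S.~Saini and P.~Singh, ``Generic absence of strong singularities and geodesic
completeness in modified loop quantum cosmologies,'' arXiv:1812.08937.

\bibitem{fj07}
L.~Fern\'andez-Jambrina, Phys.\ Lett.\ B {\bf 656}, 9 (2007)
[arXiv:0704.3936].

\bibitem{ghs26}
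S.~Garcia-Saenz, J.~Hua and A.~M.~Sherif, ``Geodesic completeness of
anisotropic cosmologies and the null energy condition,'' arXiv:2608.06852.

\bibitem{zz26}
A.~Zhang and Y.~Zhou, ``How much averaged null energy must an anisotropic
bounce violate?,'' arXiv:2608.29556.

\bibitem{m68}
C.~W.~Misner, Astrophys.\ J.\ {\bf 151}, 431 (1968).

\bibitem{w83}
R.~M.~Wald, Phys.\ Rev.\ D {\bf 28}, 2118 (1983).

\bibitem{l04}
H.~Lee, Math.\ Proc.\ Cambridge Phil.\ Soc.\ {\bf 137}, 495 (2004).

\bibitem{gs13}
B.~Gupt and P.~Singh, arXiv:1304.7686.

\bibitem{gan25}
W.-C.~Gan {\it et al.}, ``Quantum damping of cosmological shear: a new
prediction from loop quantum cosmologies,'' arXiv:2510.14021.

\bibitem{ms26}
M.~Motaharfar and P.~Singh, ``The steep price of no hair in a modified loop
quantum cosmology,'' arXiv:2603.18175.

\bibitem{r96}
A.~D.~Rendall, J.\ Math.\ Phys.\ {\bf 37}, 438 (1996) [arXiv:gr-qc/9505017].

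\bibitem{cv07}
D.-W.~Chiou and K.~Vandersloot, Phys.\ Rev.\ D {\bf 76}, 084015 (2007)
[arXiv:0707.2548].

\bibitem{aw09}
A.~Ashtekar and E.~Wilson-Ewing, Phys.\ Rev.\ D {\bf 79}, 083535 (2009)
[arXiv:0903.3397].

\bibitem{lb14}
L.~Linsefors and A.~Barrau, Class.\ Quant.\ Grav.\ {\bf 31}, 015018 (2014)
[arXiv:1305.4516].

\bibitem{ling24}
E.~Ling, ``The $C^0$-inextendibility of some spatially flat FLRW spacetimes,''
arXiv:2404.08257, Theorem~1.1.

\end{thebibliography}

\end{document}
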